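\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
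\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\pii}{\pi\sqrt{-1}\,}

\title{Quasimap quantum Serre duality via Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract}: Let $Z$ be the zero locus of a section of a weakly convex vector bundle $E$ on a GIT stack quotient. Heath and Shoemaker proved that the fundamental solutions built from the two-pointed genus-zero quasimap invariants of $Z$ and of $E^\vee$ agree after a rescaling of the Novikov variables. We give a short proof of their theorem under the same hypotheses. We write the moduli space of quasimaps to $E^\vee$ as the kernel of a map of vector bundles whose source records the value at one marked point. Both sides of the duality are then computed by multiplying Thom classes. The proof uses no virtual localization and no structure theory for orbifold curves or their vector bundles.

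\tableofcontents

\section{Introduction}

Let $E$ be a vector bundle on an orbifold $X$, and let $Z\subset X$ be the zero locus of a transverse section. Quantum Serre duality relates counts of rational curves in $Z$ to counts of rational curves in the total space of $E^\vee$. The purpose of this paper is to simplify the proof of the quasimap form of this duality, which is due to Heath and Shoemaker \cite{HS}.

\subsection{History}

The duality goes back to Givental's work on projective space \cite{Givental}. Coates--Givental \cite{CG} proved it for twisted Gromov--Witten theories, and Tseng \cite{Tseng} extended their result to orbifolds. Non-equivariant versions, stated in terms of quantum $D$-modules, were obtained by Iritani--Mann--Mignon \cite{IMM} and Shoemaker \cite{Narrow}. These comparisons of $Z$ with $E^\vee$ involve a change of variables. They also need $E$ to be convex, which is a severe restriction on an orbifold \cite{CGIJJM}.

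Heath and Shoemaker found that both drawbacks disappear for two-pointed $0+$-stable quasimaps. Shoemaker later proved a related two-pointed comparison for gauged linear sigma models \cite{GLSM}. The proof in \cite{HS} is the only earlier proof of Theorem~\ref{thm:main} known to us.

\subsection{Results}

Let $X=[W^{ss}(\theta)/G]$ be a proper GIT stack quotient, and suppose that $E$ is the restriction of a weakly convex bundle $\cE$ on $[W/G]$. The full hypotheses, which are those of \cite{HS}, are listed in \S\ref{sec:prelim}. Write $j\colon IZ\to IX$ for the inclusion of inertia stacks and $i\colon IX\to IE^\vee$ for the zero section. The rule
\[
\tilde\Delta(i_*\alpha)=e^{\pii\age_g(\cE)}\,j^*\alpha,\qquad \alpha\in H^*(X_g),
\]
identifies the compact type cohomology of $E^\vee$ with the ambient cohomology of $Z$. Let $L^{Y,0+}(z)$ be the fundamental solution \eqref{eq:L}, which collects the two-pointed quasimap invariants of $Y$. We prove the following statement, which is \cite[Theorem~6.9]{HS}.

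\begin{maintheorem}
On $H^*_{\CR,\ct}(E^\vee)$ we have
\[
L^{Z,0+}(z)\circ\tilde\Delta=\tilde\Delta\circ L^{E^\vee,0+}(z)\big|_{q^\beta\mapsto e^{\pii\beta(\det\cE)}q^\beta}.
\]
\end{maintheorem}

The comparison of individual invariants \cite[Theorem~6.8]{HS} is recovered as Corollary~\ref{cor:invariants}.

The argument takes place over the space $Q$ of two-pointed quasimaps to $X$. Let $K$ be the bundle on $Q$ of sections of $\cE$ vanishing at $x_2$, and let $E_k$ be the invariant part of the fiber of $\cE$ at $x_k$. Restriction to the two marked points gives
\[
0\to K\to \pi_*\cE\to E_2\to0
\qquad\text{and}\qquad
R\pi_*\cE^\vee\cong\big[E_1^\vee\xrightarrow{\ \delta\ }K^\vee\big].
\]
By the second formula, the space of quasimaps to $E^\vee$ is the zero locus of $\delta$ in the total space of $E_1^\vee$. An insertion of compact type at $x_1$ contains the Thom class of $E_1^\vee$ as a factor. It therefore restricts the computation to the zero section, where $\delta$ vanishes and contributes $e(K^\vee)$. By the first formula, the equations for quasimaps to $Z$ contribute $e(K)$, together with the condition that $x_2$ maps to $Z$. The two theories thus differ by $(-1)^{\rank K}$.

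\subsection{Removing localization and splitting}

The bundle $K$ and its Serre dual are taken from \cite{HS}, as is the observation that the source curves have trivial log canonical bundle. Our Propositions~\ref{prop:Z} and~\ref{prop:E} correspond to Propositions~4.6 and~5.5 there. Presenting a space of sections as a zero locus by means of a two-term resolution is standard \cite{CK}, \cite[\S3.1]{GLSM}, and the embedding in $E_1^\vee$ is used to prove properness in \cite[Proposition~5.2]{HS} (compare \cite[Lemma~3.8]{IMM}). Our main point is that this embedding also computes the virtual class. The proof is simpler than that of \cite{HS} in the following ways.
\begin{itemize}
\item For $E^\vee$, the one-line calculation \eqref{eq:key} replaces equivariant virtual classes, the localization theorem of \cite{GP}, and the non-equivariant limit.
\item For $Z$, the Whitney formula replaces the three diagrams of Gysin maps, adapted from \cite{Iritani}, which show that $L^{Z,0+}(z)$ preserves ambient cohomology.
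\item We do not present the components of the source curves as quotient stacks, split $\cE$ using \cite{MT}, or trivialize the log canonical bundle of the universal curve.
\item The operators are compared directly, without passing through individual invariants and pairings.
\end{itemize}
The only theorem on virtual classes that we use is their functoriality \cite{KKP,Manolache}, which \cite{HS} also requires. No result of \cite{HS} is assumed.

\section{Preliminaries}\label{sec:prelim}

This section fixes the hypotheses and recalls the standard tools we need. Coefficients are complex, and $H_*$ denotes Borel--Moore homology. On a smooth Deligne--Mumford stack we identify $H_*$ with $H^*$.

\subsection{Thom classes}

Let $B$ be a vector bundle on a separated Deligne--Mumford stack $M$ of finite type, and let $\sigma$ be a section. Pulling back the Thom class $\Th_B$ along $\sigma$ gives the localized Euler class
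\[
e(B,\sigma)\in H^*(M,M\setminus Z(\sigma)).
\]
It has even degree, commutes with pullback, and maps to $e(B)$ in $H^*(M)$. Cap product with it is a map $H_*(M)\to H_*(Z(\sigma))$ which satisfies the projection formula and agrees on algebraic cycles with the Gysin map $0_B^!$ \cite[\S\S14.1, 19.1, 19.2]{Fulton}. If $M$ is smooth and $\sigma$ is transverse, this map is restriction of cohomology classes to $Z(\sigma)$. For a vector bundle $p\colon T\to M$, the Thom isomorphism reads $\Th_T\cap p^*\xi=\xi$.

Given an exact sequence of vector bundles $0\to B'\to B\to B''\to0$, let $\sigma''$ be the image of $\sigma$ in $B''$. The Whitney formula states that
\begin{equation}\label{eq:whitney}
e(B,\sigma)=e(B')\cup e(B'',\sigma'')\quad\text{in }H^*(M,M\setminus Z(\sigma'')).
\end{equation}
Indeed, a Hermitian metric splits the sequence, and the Thom class of a direct sum is the product of the Thom classes.

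\subsection{GIT stack quotients and state spaces}

Let a reductive group $G$ act on an affine variety $W$ with at worst local complete intersection singularities. Let $\theta$ be a character for which $W^{ss}(\theta)=W^s(\theta)$ is smooth. Put $\fX=[W/G]$ and $X=[W^{ss}(\theta)/G]$, and assume that $X$ is proper. An $r$-dimensional representation of $G$ gives a bundle $\cE$ on $\fX$, with restriction $E$ to $X$. Let $s$ be a section of $\cE$ whose zero locus $\fZ$ has codimension $r$, and assume that $Z=\fZ\cap X$ is smooth.

The inertia stack $IX$ is a disjoint union of sectors $X_g$, and inversion gives isomorphisms $\iota\colon X_g\to X_{g^{-1}}$. Let $E_g\subset E|_{X_g}$ be the subbundle fixed by $g$. The corresponding sector of $E^\vee$ is the total space of $E_g^\vee$. The sector $Z_g$ is the zero locus of the section $s_g$ of $E_g$ induced by $s$. This section is transverse, since the surjection $ds$ remains surjective on $g$-invariants.

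If $g$ acts on the representation with eigenvalues $e^{2\pii f_m}$, where $0\le f_m<1$, then $\age_g(\cE):=\sum_m f_m$. Hence
\begin{equation}\label{eq:ages}
\age_g(\cE)+\age_{g^{-1}}(\cE)=r-\rank E_g.
\end{equation}

Evaluation maps take values in the rigidified sectors, which have the same cohomology and to which $E_g$ and $s_g$ descend. From now on $X_g$, $Z_g$ and $E_g^\vee$ denote the rigidified sectors. Other conventions introduce powers of the order of $g$. These are the same for all three targets and do not affect our comparisons.

The \emph{ambient cohomology} of $Z$ is $H^*_{\CR,\amb}(Z):=\im(j^*)$. The \emph{compact type cohomology} of $E^\vee$ is $H^*_{\CR,\ct}(E^\vee):=\im(i_*)$. By the Thom isomorphism, the latter is the image of compactly supported cohomology.

\begin{assumption}\label{as:pairing}
The Poincar\'e pairing restricts to a nondegenerate pairing on $H^*_{\CR,\amb}(Z)$.
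\end{assumption}

This is needed only in order to define $\tilde\Delta$, as in \cite[\S6]{Narrow}.

\begin{lemma}\label{lem:delta}
The formula $\tilde\Delta(i_*\alpha)=e^{\pii\age_g(\cE)}j^*\alpha$, for $\alpha\in H^*(X_g)$, defines an isomorphism $H^*_{\CR,\ct}(E^\vee)\to H^*_{\CR,\amb}(Z)$.
\end{lemma}

\begin{proof}
We must show that $\ker i_*=\ker j^*$. The map $i^*$ is an isomorphism and $i^*i_*\alpha=\pm e(E_g)\alpha$. So $i_*\alpha=0$ exactly when
$\int_{X_g}e(E_g)\,\alpha\,\alpha'=\int_{Z_g}j^*\alpha\, j^*\alpha'$
vanishes for all $\alpha'$. By Assumption~\ref{as:pairing}, this is equivalent to $j^*\alpha=0$.
\end{proof}

\subsection{Quasimaps and fundamental solutions}

Let $Q^{0+}_{0,2}(X,\beta)$ be the proper Deligne--Mumford stack of $0+$-stable quasimaps of class $\beta$ \cite{CKM,CCK}. A point is a representable map $u\colon C\to\fX$ from a genus-zero twisted curve with markings $x_1,x_2$, such that $u^{-1}(\fX\setminus X)$ is finite and avoids the nodes and markings. Stability means that the $\mathbb{Q}$-line bundle $\omega_C(x_1+x_2)\otimes u^*\mathcal L_\theta^{\varepsilon}$ has positive degree on every component for all $\varepsilon>0$, where $\mathcal L_\theta$ is the line bundle defined by $\theta$. We write $\cE$ also for its pullback to a source curve or to the universal curve, and $\pi$ for the projection from the universal curve.

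\begin{assumption}\label{as:convex}
The bundle $\cE$ is \emph{weakly convex}: $H^1(C,\cE(-x_2))=0$ for all $\beta$ and all points of $Q^{0+}_{0,2}(X,\beta)$.
\end{assumption}

Relabeling the markings shows that the same vanishing holds for $x_1$.

Fix $\beta$, $g_1$ and $g_2$. Let $Q\subset Q^{0+}_{0,2}(X,\beta)$ be the open and closed substack on which $ev_k$ maps to $X_{g_k}$ for $k=1,2$. Let $(Y,\fY)$ be one of the pairs $(X,\fX)$, $(Z,\fZ)$, $(E^\vee,\cE^\vee)$. The corresponding space $Q^Y$ of quasimaps to $Y$ parametrizes points of $Q$ together with a lift of $u$ to $\fY$. We recall its virtual class in \S\ref{sec:virtual}. The classes $\psi_k$ on $Q^Y$ are pulled back from $Q$.

\begin{definition}
For a monomial $\Psi=\psi_1^{a_1}\psi_2^{a_2}$, define $\Phi^Y=\Phi^Y_{\beta,g_1,g_2,\Psi}$ by
\[
\Phi^Y\colon H^*(Y_{g_1})\to H^*(Y_{g_2}),\qquad
\gamma\mapsto ev_{2*}\big(\Psi\, ev_1^*(\gamma)\cap[Q^Y]^{\vir}\big).
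\]
The \emph{fundamental solution} is given on $\gamma\in H^*(Y_{g_1})$ by
\begin{equation}\label{eq:L}
L^{Y,0+}(z)(\gamma):=\gamma+\sum_{\beta,\,g_2}\ \sum_{a\ge0}\frac{q^\beta}{(-z)^{a+1}}\;\iota_*\Phi^Y_{\beta,g_1,g_2,\psi_1^a}(\gamma).
\end{equation}
\end{definition}

This is the operator of \cite{HS}, with $1/(-z-\psi_1)$ expanded in powers of $\psi_1$. For $Y=E^\vee$ the definition requires $ev_2$ to be proper, which is part of Proposition~\ref{prop:kernel}.

\subsection{Virtual classes}\label{sec:virtual}

Let $\fB$ be the smooth stack of twisted curves with a principal $G$-bundle. The class $[Q^Y]^{\vir}$ is defined by the perfect obstruction theory
\[
\mathbb E_Y:=(R\pi_*u^*\TT_{\fY/BG})^\vee\longrightarrow\LL_{Q^Y/\fB},
\]
which is adjoint to the differential $u^*\LL_{\fY/BG}\to\pi^*\LL_{Q^Y/\fB}$ of the universal map \cite[\S2.4.5]{CCK}, \cite{Webb}. For $Y=E^\vee$ it is the direct sum of the pullbacks of $\mathbb E_X$ and $(R\pi_*\cE^\vee)^\vee$, as in \cite[Definition~5.1]{HS}.

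This construction is functorial in the target \cite[Appendix~A]{CJW}. That is, if $f\colon Q^Y\to Q$ is the forgetful map and $\mathbb F_Y:=(R\pi_*u^*\TT_{\fY/\fX})^\vee$, then the cotangent triangle of $\fY\to\fX\to BG$ gives, by the same adjunction, a morphism of distinguished triangles
\[
\begin{tikzcd}
f^*\mathbb E_X\ar[r]\ar[d]&\mathbb E_Y\ar[r]\ar[d]&\mathbb F_Y\ar[d]\\
f^*\LL_{Q/\fB}\ar[r]&\LL_{Q^Y/\fB}\ar[r]&\LL_{Q^Y/Q}.
\end{tikzcd}
\]
When all three columns are perfect obstruction theories, $[Q^Y]^{\vir}$ is the virtual pullback of $[Q]^{\vir}$ defined by $\mathbb F_Y$. This is \cite[Theorem~4.8]{Manolache}, which extends \cite[Theorem~1]{KKP}. For the standard obstruction theory of a zero locus, the virtual pullback is the ordinary Gysin map. We therefore use the theorem in the following form.

\begin{theorem}[\cite{KKP,Manolache}]\label{thm:functoriality}
Let $p\colon T\to Q$ be a vector bundle. Suppose that $Q^Y$ is the zero locus, with ideal $\cI$, of a section $\sigma$ of a vector bundle $B$ on $T$. Suppose also that $\mathbb F_Y\to\tau_{\ge-1}\LL_{Q^Y/Q}$ is isomorphic to
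\begin{equation}\label{eq:standard}
(\sigma^\vee,\mathrm{id})\colon\big[B^\vee\to\Omega_{T/Q}\big]\big|_{Q^Y}\longrightarrow\big[\cI/\cI^2\to\Omega_{T/Q}|_{Q^Y}\big].
\end{equation}
Then $[Q^Y]^{\vir}=e(B,\sigma)\cap p^*[Q]^{\vir}$.
\end{theorem}

\section{Two-pointed genus-zero quasimaps}

Here we express both $R\pi_*\cE$ and $R\pi_*\cE^\vee$ in terms of a single bundle on $Q$. Put
\[
K:=\pi_*\big(\cE(-x_2)\big),\qquad V:=\pi_*\cE,\qquad E_k:=ev_k^*E_{g_k}.
\]
Pushing forward from a marked gerbe takes invariants under its isotropy group, so $R\pi_*(\cE|_{x_k})=E_k$ and $R\pi_*(\cE^\vee|_{x_k})=E_k^\vee$.

\begin{lemma}\label{lem:omega}
Every source curve satisfies $\omega_C\cong\cO_C(-x_1-x_2)$.
\end{lemma}

\begin{proof}
The bundle $\omega_C(x_1+x_2)$ is the pullback of the log canonical bundle of the coarse curve, which has total degree zero. Letting $\varepsilon\to0$ in the stability condition shows that its degree on each component is nonnegative, hence zero. On a nodal curve of genus zero, such a line bundle is trivial.
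\end{proof}

\begin{proposition}\label{prop:K}
\leavevmode
\begin{enumerate}
\item[(a)] We have $R^1\pi_*\cE=0$, and restriction to $x_2$ gives an exact sequence of vector bundles $0\to K\to V\to E_2\to0$.
\item[(b)] There is an isomorphism $R\pi_*\cE^\vee\cong[E_1^\vee\xrightarrow{\delta}K^\vee]$, with terms in degrees $0$ and $1$, under which restriction to $x_1$ is the projection to $E_1^\vee$.
\item[(c)] We have $\rank K=\beta(\det\cE)-\age_{g_1}(\cE)+\age_{g_2^{-1}}(\cE)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By weak convexity and base change, $R\pi_*\cE(-x_2)=K$ is a vector bundle. Pushing forward $0\to\cE(-x_2)\to\cE\to\cE|_{x_2}\to0$ gives (a).

By Lemma~\ref{lem:omega} and Serre duality on $C$, the space $H^m(C,\cE^\vee(-x_1))$ is dual to $H^{1-m}(C,\cE(-x_2))$. It thus vanishes for $m=0$, so $R\pi_*\cE^\vee(-x_1)=N[-1]$ for a vector bundle $N$. The product
\[
K\otimes N\longrightarrow R^1\pi_*\cO(-x_1-x_2)=\coker\big(\cO_Q\xrightarrow{(1,1)}\cO_Q^{\oplus2}\big)\cong\cO_Q
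\]
is the Serre pairing on each fiber, so $N\cong K^\vee$. Pushing forward $0\to\cE^\vee(-x_1)\to\cE^\vee\to\cE^\vee|_{x_1}\to0$ now gives a distinguished triangle $R\pi_*\cE^\vee\to E_1^\vee\to K^\vee$. This is (b).

Riemann--Roch for vector bundles on twisted curves \cite[Theorem~7.2.1]{AGV} states that
\begin{equation}\label{eq:RR}
\rank V=\chi(C,\cE)=r+\beta(\det\cE)-\age_{g_1}(\cE)-\age_{g_2}(\cE).
\end{equation}
Subtracting $\rank E_{g_2}$ and using \eqref{eq:ages} gives (c).
\end{proof}

\begin{remark}
Although we do not need it, the criterion \cite[Theorem~3.12]{HS} for weak convexity also follows quickly. Suppose that on each component of $C$ the bundle $\cE$ is a sum of line bundles of nonnegative degree. A section of $\cE^\vee$ which vanishes at a point of a component then vanishes on that component. Since $C$ is connected, $H^0(C,\cE^\vee(-x_1))=0$, and dually $H^1(C,\cE(-x_2))=0$.
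\end{remark}

Both $\Phi^Z$ and $\Phi^{E^\vee}$ will be compared with the following operator.

\begin{definition}
Define $\Phi^K\colon H^*(X_{g_1})\to H^*(X_{g_2})$ by
\[
\Phi^K(\alpha):=ev_{2*}\big(\Psi\,ev_1^*(\alpha)\,e(K)\cap[Q]^{\vir}\big).
\]
\end{definition}

\section{Quantum Lefschetz}

We first treat $Z$. The next statement is the quasimap form of \cite[Proposition~2.4]{Iritani}, and the first paragraph of its proof is the argument of \cite{KKP}.

\begin{proposition}\label{prop:Z}
We have $\Phi^Z\circ j^*=j^*\circ\Phi^K$.
\end{proposition}

\begin{proof}
The section $u^*s$ defines a section $\tilde s$ of $V$. Since $V$ commutes with base change, the zero locus of $\tilde s$ is $Q^Z$; let $\cI$ be its ideal. As $s$ is regular, $\LL_{\fZ/\fX}=\cE^\vee|_{\fZ}[1]$, and so $\mathbb F_Z=V^\vee|_{Q^Z}[1]$ by Proposition~\ref{prop:K}(a). The differential $\cE^\vee\to\pi^*(\cI/\cI^2)$ of the universal map is contraction with $u^*s$, so its adjoint $V^\vee\to\cI/\cI^2$ is contraction with $\tilde s$. Theorem~\ref{thm:functoriality}, with $T=Q$, gives
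\[
[Q^Z]^{\vir}=e(V,\tilde s)\cap[Q]^{\vir}.
\]

The image of $\tilde s$ in $E_2$ is $ev_2^*s_{g_2}$. By the Whitney formula \eqref{eq:whitney}, the image of $[Q^Z]^{\vir}$ in $H_*(ev_2^{-1}(Z_{g_2}))$ is therefore
\[
\big(ev_2^*e(E_{g_2},s_{g_2})\cup e(K)\big)\cap[Q]^{\vir}.
\]
Cap with $\Psi\,ev_1^*(\alpha)$ and push forward to $Z_{g_2}$. The projection formula and the transversality of $s_{g_2}$ give
\[
\Phi^Z(j^*\alpha)=e(E_{g_2},s_{g_2})\cap\Phi^K(\alpha)=j^*\Phi^K(\alpha).\qedhere
\]
\end{proof}

\section{The total space}

We now treat $E^\vee$. Let $p\colon T\to Q$ be the total space of $E_1^\vee$, so that $T=Q\times_{X_{g_1}}E_{g_1}^\vee$. Regard the map $\delta$ of Proposition~\ref{prop:K}(b) as a section of $p^*K^\vee$ on $T$.

\begin{proposition}\label{prop:kernel}
The map $(f,ev_1)\colon Q^{E^\vee}\to T$ identifies $Q^{E^\vee}$ with the zero locus of $\delta$, and
\[
[Q^{E^\vee}]^{\vir}=e(p^*K^\vee,\delta)\cap p^*[Q]^{\vir}.
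\]
Both evaluation maps of $Q^{E^\vee}$ are proper.
\end{proposition}

\begin{proof}
A lift of a morphism $S\to Q$ to $Q^{E^\vee}$ is a section of $\cE^\vee$ on the curve over $S$. By Proposition~\ref{prop:K}(b) and base change, restriction to $x_1$ identifies such sections with the sections of $E_1^\vee|_S$ killed by $\delta$. This proves the first claim. Since $Q$ is proper, so is $T\to E_{g_1}^\vee$, and hence so is $ev_1$. Relabeling the markings shows that $ev_2$ is proper.

By Proposition~\ref{prop:K}(b) again, $\mathbb F_{E^\vee}=f^*[K\to E_1]$. This is the source of \eqref{eq:standard} for $\sigma=\delta$. To apply Theorem~\ref{thm:functoriality}, we check that the obstruction theory is the map \eqref{eq:standard}. Both maps are compatible with rescaling sections of $\cE^\vee$, that is, with the grading on $f_*\cO_{Q^{E^\vee}}=\Sym(E_1)/\cI$. Each is thus determined by a morphism, in the derived category of $Q$, from $[K\to E_1]$ to the degree-one part $[\cI_1\hookrightarrow E_1]$ of the target. The latter complex has cohomology only in degree zero, so such a morphism is determined by its effect on $h^0$. There both maps are the tautological identification of $f^*\coker(K\to E_1)$ with $\Omega_{Q^{E^\vee}/Q}$.
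\end{proof}

\begin{proposition}\label{prop:E}
We have $\Phi^{E^\vee}\circ i_*=(-1)^{\rank K}\,i_*\circ\Phi^K$.
\end{proposition}

\begin{proof}
The class $i_*\alpha$ is the product of the pullback of $\alpha$ and the Thom class of $E^\vee_{g_1}$. Its pullback to $T$ is therefore $p^*ev_1^*(\alpha)\cup\Th_T$. The class $\Th_T$ is supported on the zero section $Q\subset T$, along which $\delta$ vanishes. By Proposition~\ref{prop:kernel} and the commutativity of the cup product, the following holds in $H_*(Q)$:
\begin{equation}\label{eq:key}
\Th_T\cap[Q^{E^\vee}]^{\vir}
=e(p^*K^\vee,\delta)|_Q\cap\big(\Th_T\cap p^*[Q]^{\vir}\big)
=e(K^\vee)\cap[Q]^{\vir}.
\end{equation}
Cap with $\Psi\,ev_1^*(\alpha)$ and push forward along the second evaluation map of $Q^{E^\vee}$, whose restriction to the zero section is $i\circ ev_2$. The left side becomes $\Phi^{E^\vee}(i_*\alpha)$. Since $e(K^\vee)=(-1)^{\rank K}e(K)$, the right side becomes $(-1)^{\rank K}i_*\Phi^K(\alpha)$.
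\end{proof}

\section{Quasimap quantum Serre duality}

It remains to match the phases. The setting is that of \S\ref{sec:prelim}; in particular, $X$ is proper and Assumptions~\ref{as:pairing} and~\ref{as:convex} hold.

\begin{theorem}\label{thm:main}
On $H^*_{\CR,\ct}(E^\vee)$ we have
\[
L^{Z,0+}(z)\circ\tilde\Delta=\tilde\Delta\circ L^{E^\vee,0+}(z)\big|_{q^\beta\mapsto e^{\pii\beta(\det\cE)}q^\beta}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:E}, the operator $L^{E^\vee,0+}(z)$ preserves compact type cohomology, so the right side is defined. Apply both sides to $i_*\alpha$, with $\alpha\in H^*(X_{g_1})$, and expand using \eqref{eq:L}. The leading terms agree. Fix $\beta$, $g_2$ and $a$, and put $A=\iota_*\Phi^K(\alpha)\in H^*(X_{g_2^{-1}})$, where $\Psi=\psi_1^a$. By Propositions~\ref{prop:Z} and~\ref{prop:E}, the corresponding coefficients on the left and right are
\[
e^{\pii\age_{g_1}(\cE)}\,j^*A
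\qquad\text{and}\qquad
e^{\pii\left(\beta(\det\cE)-\rank K+\age_{g_2^{-1}}(\cE)\right)}\,j^*A.
\]
These are equal by Proposition~\ref{prop:K}(c).
\end{proof}

The same two propositions compare individual invariants. For $\gamma_k\in H^*(Y_{g_k})$ and $\Psi=\psi_1^{a_1}\psi_2^{a_2}$, these are
\[
\langle\gamma_1\psi_1^{a_1},\gamma_2\psi_2^{a_2}\rangle^{Y,0+}_{0,\beta}=\int_{Y_{g_2}}\Phi^Y(\gamma_1)\cup\gamma_2.
\]
When $Y=E^\vee$, both insertions are required to be of compact type, and $\gamma_2$ is replaced in the integral by a compactly supported lift.

\begin{corollary}\label{cor:invariants}
For $\gamma_1,\gamma_2\in H^*_{\CR,\ct}(E^\vee)$,
\[
\big\langle\tilde\Delta(\gamma_1)\psi_1^{a_1},\tilde\Delta(\gamma_2)\psi_2^{a_2}\big\rangle^{Z,0+}_{0,\beta}
=e^{\pii(\beta(\det\cE)+r)}\big\langle\gamma_1\psi_1^{a_1},\gamma_2\psi_2^{a_2}\big\rangle^{E^\vee,0+}_{0,\beta}.
\]
\end{corollary}

\begin{proof}
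We may take $\gamma_k=i_*\alpha_k$ with $\alpha_k\in H^*(X_{g_k})$. Put
\[
n=\int_{X_{g_2}}\Phi^K(\alpha_1)\,\alpha_2\,e(E_{g_2}).
\]
By Proposition~\ref{prop:Z}, the invariant of $Z$ is $e^{\pii(\age_{g_1}(\cE)+\age_{g_2}(\cE))}n$. By Proposition~\ref{prop:E} and the identity $i^*i_*=e(E_{g_2}^\vee)\cup-$, the invariant of $E^\vee$ is $(-1)^{\rank K+\rank E_{g_2}}n=(-1)^{\rank V}n$. The claim follows from \eqref{eq:RR}.
\end{proof}

\end{document}
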